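\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\from}{\colon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rstr}{\mathbin{\llcorner}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\OGr}{\widetilde{\Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Rigidity and flexibility of integral fillings]{Rigidity and flexibility of integral fillings with prescribed Gaussian image}
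\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With real coefficients, the distribution of tangent planes of a filling of a flat disc is constrained only by its barycenter. We study the same problem with integer coefficients. We prove that every continuous nonnegative anisotropic energy is lower semicontinuous along bounded sequences of integral currents whose tangent planes approach the complex subspaces, taken with either orientation. This determines which measures on the complex planes are limits of Gaussian images of integral fillings. It also shows that ellipticity for integral currents imposes no inequality at all among the values of an integrand on the complex planes. In every dimension and codimension at least two, we find smooth, even, uniformly elliptic integrands whose distance from the polyconvex ones has the largest possible order. Finally, we show that this rigidity is unstable: after an arbitrarily small smooth perturbation of the family of complex lines in $\C^2$, every flat disc has integral fillings of bounded mass whose tangent planes approach the perturbed family.
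\end{abstract}

\maketitle

\section{Introduction}
An anisotropic energy sees a surface only through the distribution of its tangent planes. To be precise, identify the oriented Grassmannian $\OGr(d,n)$ with the set of unit simple vectors in $\bigwedge^d\R^n$. The \emph{weighted Gaussian image} $\gamma_T$ of a rectifiable $d$--current $T$ is the image of its mass measure $\|T\|$ under its orientation field $\vec T$. For a continuous integrand $\Psi\from\OGr(d,n)\to[0,\infty)$, the energy of $T$ is
$$F_\Psi(T)=\int\Psi(\vec T)\ud\|T\|=\int\Psi\ud\gamma_T .$$

Let $\bI^d(\R^n)$ be the group of compactly supported integral currents. For a cycle $S\in\bI^{d-1}(\R^n)$, let $\FE_\Psi(S;\Z)$ be the infimum of $F_\Psi(T)$ over $T\in\bI^d(\R^n)$ with $\partial T=S$. Let $\FE_\Psi(S;\R)$ be the same infimum over compactly supported rectifiable currents with real coefficients. A \emph{flat disc} is a nonempty, bounded, convex, relatively open subset $D$ of an oriented $d$--plane. We write $|D|$ for its volume and $[D]$ for its fundamental class.

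\begin{defn}
The integrand $\Psi$ is \emph{elliptic for integral currents}, or just \emph{elliptic}, if $F_\Psi(T)\ge F_\Psi([D])$ for every flat disc $D$ and every $T\in\bI^d(\R^n)$ with $\partial T=\partial[D]$. It is \emph{uniformly elliptic} if $\Psi-c$ is elliptic for some $c>0$. It is \emph{even} if $\Psi(-P)=\Psi(P)$, and \emph{polyconvex} if it is the restriction of a convex, positively $1$--homogeneous function on $\bigwedge^d\R^n$.
\end{defn}

Conditions of this kind go back to Almgren \cite{Alm}. For real coefficients they are completely understood, by the following theorem of Burago and Ivanov. De Rosa, Lei and Young gave a constructive proof and extended it to Lipschitz multigraphs.

\begin{thm}[\cite{BI,DLY}]\label{thm:real}
Let $\mu$ be a finite positive measure on $\OGr(d,n)$. If $\int P\ud\mu(P)=0$, then $\mu$ is a weak limit of Gaussian images of real polyhedral cycles. If $\int P\ud\mu(P)=P_0\in\OGr(d,n)$ and $D\subset P_0$ is a unit cube, then $\mu$ is a weak limit of Gaussian images of real polyhedral chains with boundary $\partial[D]$.
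\end{thm}

Thus ellipticity over $\R$ is the same as polyconvexity; see \cite{Les} for a uniform version. Much less is known over $\Z$. Burago and Ivanov \cite[Theorem 5]{BI} found an integrand on $\OGr(2,4)$ for which the two kinds of ellipticity differ. De Gennaro and De Rosa \cite{DGDR} showed that no fixed number of sheets suffices in the multigraph version of Theorem~\ref{thm:real}; this is the result closest to ours. An integral current, unlike a multigraph, can fold over itself, and the contributions of oppositely oriented sheets to any differential form cancel. The main purpose of this paper is to control such currents.

\subsection{Fillings by almost complex planes}
Let $1\le k<N$, and let $\cC\subset\OGr(2k,2N)$ be the set of $k$--dimensional complex subspaces of $\C^N$, each taken with \emph{both} orientations. We measure the failure of $T$ to be complex by
$$e(T):=\int\dist(P,\cC)\ud\gamma_T(P).$$
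Our main theorem says that such currents cannot lower any energy by oscillating.

\begin{thm}\label{thm:main}
Let $T_j,T\in\bI^{2k}(\C^N)$. Suppose that $T_j\to T$ weakly, that $\sup_j(\mass T_j+\mass\partial T_j)<\infty$, and that $e(T_j)\to0$. Then
$$\liminf_{j\to\infty}F_\Psi(T_j)\ge F_\Psi(T)$$
for every continuous $\Psi\from\OGr(2k,2N)\to[0,\infty)$. Equivalently, every weak limit point $\mu$ of the measures $\gamma_{T_j}$ satisfies $\mu\ge\gamma_T$.
\end{thm}

No convexity is assumed of $\Psi$. If only the complex orientation is allowed, the theorem is easy: the K\"ahler calibration forces local convergence of the masses, and Reshetnyak's theorem applies. With both orientations the mass of $T_j$ may exceed that of $T$ by any fixed factor, and by Theorem~\ref{thm:real} the statement fails for real coefficients.

We obtain the following integer counterpart of Theorem~\ref{thm:real} for measures on $\cC$.

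\begin{thm}\label{thm:images}
Let $\mu$ be a finite positive measure on $\cC$ with $\int P\ud\mu(P)=P_0\in\cC$, let $D\subset P_0$ be a unit cube, and let $Q\ge1$ be an integer. There are $T_j\in\bI^{2k}(\C^N)$ with $\partial T_j=Q\partial[D]$ and $Q^{-1}\gamma_{T_j}\to\mu$ weakly if and only if $\mu\ge\delta_{P_0}$.
\end{thm}

\subsection{Elliptic integrands which are far from polyconvex}
The complex planes satisfy many linear relations in $\bigwedge^{2k}\C^N$, and each gives inequalities for polyconvex integrands. As a first application of Theorem~\ref{thm:main}, we show that ellipticity retains none of them.

\begin{thm}\label{thm:extension}
For every continuous $\psi\from\cC\to(0,\infty)$ and every $\eta>0$, there is a smooth uniformly elliptic integrand $\Psi$ on $\OGr(2k,2N)$ with $|\Psi-\psi|<\eta$ on $\cC$. If $\psi$ is even, then $\Psi$ can be taken even.
\end{thm}

We can also find the exact order of the gap. Building on work of Young \cite{Young}, Gennaioli, Marinucci, Rindler and Turnbull \cite[Theorem 1.1]{GMRT} proved that the least integral filling mass of an integral boundary in $\R^n$ is at most $C(d,n)$ times its least real filling mass. Hence
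\begin{equation}\label{eq:upper}
\FE_\Psi(S;\Z)\le C(d,n)\,\lambda\,\FE_\Psi(S;\R)\qquad\text{whenever }1\le\Psi\le\lambda .
\end{equation}
The factor $\lambda$ cannot be improved, even for elliptic integrands and planar boundaries.

\begin{thm}\label{thm:gap}
Let $2\le d\le n-2$. There are $c>0$ and a unit $d$--cube $D\subset\R^n$ with the following property. For every $\lambda\ge4$ there is a smooth, even, uniformly elliptic integrand $\Psi$ with $1\le\Psi\le\lambda$ such that
$$\FE_\Psi(\partial[D];\Z)=F_\Psi([D])\ge c\lambda\qquad\text{and}\qquad\FE_\Psi(\partial[D];\R)\le3 .$$
\end{thm}

In particular, if $\Theta$ is polyconvex and $\Theta\le\Psi\le L\Theta$, then $L\ge c\lambda/3$. The atomic condition of \cite{DDG} implies ellipticity \cite{DK} and strict polyconvexity \cite{DLY}. So uniformly elliptic integrands need not lie within any fixed factor of integrands that satisfy the atomic condition.

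\subsection{Flexibility after a perturbation}
Write points of $\C^2$ as $(z,w)$. For a complex-valued $G\in C_c^\infty(\C\setminus\{0\})$ and $\epsilon>0$, let $\cK_\epsilon\subset\OGr(2,4)$ consist of the $w$--axis and the planes
$$\{w=az+\epsilon G(a)\bar z\},\qquad a\in\C,$$
each taken with both orientations. As $\epsilon\to0$, the surface $\cK_\epsilon$ converges smoothly to $\cC$. For small $\epsilon$, the graphs tangent to $\cK_\epsilon$ solve the uniformly elliptic equation $\bar\partial u=\epsilon G(\partial u)$. They are as rigid as holomorphic functions: uniformly Lipschitz approximate solutions have gradients that are precompact in $L^1_{\mathrm{loc}}$ \cite{Sve}. Nevertheless, Theorem~\ref{thm:main} fails completely for $\cK_\epsilon$.

\begin{thm}\label{thm:flex}
For every $G$ in an open dense subset of $C_c^\infty(\C\setminus\{0\})$ and every sufficiently small $\epsilon>0$, there is a $C>0$ with the following property. For every flat disc $D\subset\R^4$, there are $T_j\in\bI^2(\R^4)$ such that
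$$\partial T_j=\partial[D],\qquad\mass T_j\le C|D|,\qquad\int\dist(P,\cK_\epsilon)\ud\gamma_{T_j}(P)\to0 .$$
\end{thm}

\begin{remark}
Our lower bounds use integer coefficients. We make no claim about competitors which are chains mod $2$ or spanning sets. We also do not decide whether the two-dimensional Holmes--Thompson area of a normed space is elliptic for integral currents, a question recorded in \cite{Iva}.
\end{remark}

\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects facts about slices and elliptic envelopes. Theorems~\ref{thm:main} and \ref{thm:images} are proved in Section~\ref{sec:rigid}, and Theorems~\ref{thm:extension} and \ref{thm:gap} in Section~\ref{sec:elliptic}. Section~\ref{sec:flex} contains the construction for Theorem~\ref{thm:flex}.

\section{Preliminaries}\label{sec:prelim}
We refer to \cite{Fed,Sim} for currents. By a \emph{cycle} we mean, from now on, a locally integer rectifiable current with no boundary; its support need not be compact. We write $B_s$ for the open ball of radius $s$ about $0$. We use without comment that $\gamma_{A+B}\le\gamma_A+\gamma_B$, and that $\gamma_A$ is continuous in total variation with respect to the mass norm \cite[Section 2]{DLY}.

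Write points of $\R^n=\R^d\times\R^{n-d}$ as $(x,y)$. Let $\pi(x,y)=x$ and $dx=dx_1\wedge\dots\wedge dx_d$, and let $J(P)=\langle dx,P\rangle$. Let $T$ be locally integer rectifiable. By the area formula, for almost every $x$ the slice of $T$ over $x$ is a locally finite sum
$$T_x=\sum_iq_i\delta_{y_i},\qquad q_i\in\Z\setminus\{0\},$$
with distinct \emph{atoms} $y_i$. The tangent plane at $(x,y_i)$ is the graph of a linear map $A_i$, the multiplicity there is $|q_i|$, and $q_i$ has the sign of $J$. For Borel $g\ge0$,
\begin{equation}\label{eq:area}
\int\sum_i|q_i|\,g(x,y_i)\ud x=\int g\,|J(\vec T)|\ud\|T\| .
\end{equation}
For $\varphi\in C_c^\infty(\R^{n-d})$, we set
$$\bn_T(x)=\sum_i|q_i|,\qquad\rho_\varphi(x)=\sum_iq_i\varphi(y_i),\qquad m_\varphi(x)=\sum_iq_i\varphi(y_i)A_i .$$

For a smooth compactly supported $1$--form $\beta$ on $\R^{n-d}$, define a $1$--form $\fm(\beta)$ on $\R^d$ with measure coefficients by
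$$\fm(\beta)(v)=\pi_*\big(\langle\beta\wedge\iota_vdx,\vec T\rangle\,\|T\|\big).$$
We allow $\beta$ and $v$ to be complex. The absolutely continuous part of $\fm(\beta)(v)$ has density $\sum_iq_i\beta_{y_i}(A_iv)$. If $T$ is a cycle, then
\begin{equation}\label{eq:closed}
d\rho_\varphi=\fm(d\varphi)\qquad\text{and}\qquad|d\,\fm(\beta)|\le C\pi_*\big(|d\beta|\,\|T\|\big).
\end{equation}
These follow by evaluating $T$ on $d(\zeta\varphi\,\iota_vdx)$ and on $d(\zeta\beta\wedge\iota_v\iota_{v'}dx)$ for $\zeta\in C_c^\infty(\R^d)$. In particular $\rho_\varphi\in BV_{\mathrm{loc}}$, which is the familiar $BV$ estimate for slices \cite{AK}. When $T$ has compact support, $\varphi$ and $\beta$ need not.

Let $E$ be the fundamental solution of the Laplacian on $\C^k$. Every $u\in C_c^\infty(\C^k)$ satisfies
\begin{equation}\label{eq:green}
u=4\sum_b\partial_bE*\bar\partial_bu,
\end{equation}
and convolution with $\partial_a\partial_bE$ has weak type $(1,1)$ by the Calder\'on--Zygmund theorem.

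\begin{lemma}\label{lem:weak}
Let $u\in BV(\C^k\times\R^h)$, $h\ge0$, have compact support, and let $f_a$ be the density of the absolutely continuous part of $\partial_au$. Then
$$|\{|f_a|>t\}|\le\frac Ct\sum_b|\bar\partial_bu|(\C^k\times\R^h)\qquad\text{for all }t>0.$$
\end{lemma}
\begin{proof}
For smooth $u$, use \eqref{eq:green} and Fubini's theorem. In general, mollify $u$. The mollifications of $\partial_au$ converge to $f_a$ almost everywhere, so Fatou's lemma applies.
\end{proof}

Elliptic integrands will come from the usual envelope construction.

\begin{lemma}\label{lem:envelope}
Let $\Psi$ be continuous and positive. For a flat disc $D$ in $P$, the number
$$\widehat\Psi(P):=\FE_\Psi(\partial[D];\Z)/|D|$$
depends only on $P$. The integrand $\widehat\Psi$ is continuous and elliptic, and $\min\Psi\le\widehat\Psi\le\Psi$. It is a uniform limit of smooth uniformly elliptic integrands which are at least $\min\Psi$. All of these are even if $\Psi$ is even.
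\end{lemma}
\begin{proof}
Given two flat discs in $P$, all but an arbitrarily small part of one can be covered by finitely many disjoint homothetic copies of the other contained in it. Filling these copies almost optimally and leaving the rest flat shows that $\widehat\Psi$ is well defined. The bounds hold because $[D]$ is a filling of least mass. A rotation close to the identity changes all energies by a factor close to $1$, so $\widehat\Psi$ is continuous.

Let $\partial T=\partial[D]$. By the approximation theorem \cite[4.2.20]{Fed}, there are integral polyhedral chains $\Sigma_j$ and diffeomorphisms $f_j$ such that $\mass(\Sigma_j-f_{j\sharp}T)\to0$, the $f_j$ tend uniformly to the identity, and their bi-Lipschitz constants tend to $1$. Thus $\Sigma_j\to T$ weakly and $\mass\Sigma_j\to\mass T$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, $F_{\widehat\Psi}(\Sigma_j)\to F_{\widehat\Psi}(T)$. The homotopy formula gives integral currents $Y_j$ with $\mass Y_j\to0$ and $\partial(\Sigma_j+Y_j)=\partial[D]$. Replacing each simplex of $\Sigma_j$ by an almost optimal filling of its boundary, we get
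$$\widehat\Psi(P)|D|\le F_{\widehat\Psi}(\Sigma_j)+F_\Psi(Y_j).$$
Letting $j\to\infty$ proves ellipticity.

Finally, let $\chi$ be a smooth probability density on $SO(n)$ concentrated near the identity, and let $\eta>0$ be small. Then $P\mapsto\eta+\int\widehat\Psi(gP)\chi(g)\ud g$ is smooth, uniformly elliptic, and close to $\widehat\Psi$. Each step preserves evenness.
\end{proof}

\section{Rigidity of almost complex fillings}\label{sec:rigid}
In this section $d=2k$, $l=N-k$, and $\pi$ is the projection of $\C^N=\C^k\times\C^l$ to $\C^k$. We write $e_T=\dist(\vec T,\cC)\|T\|$, so that $e(T)=e_T(\C^N)$.

A form of type $(p,q)\ne(k,k)$ vanishes on $\cC$. Conversely, a plane on which all such forms vanish is invariant under multiplication by $e^{i\theta}$, so it lies in $\cC$. Therefore, if $T_j\to T$ weakly, $e_{T_j}\to0$ on compact sets, and $T$ is rectifiable, then $e_T=0$.

Theorems~\ref{thm:main} and \ref{thm:images} will follow from the next proposition.

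\begin{prop}\label{prop:core}
Let $D$ be a flat disc in $P_0\in\cC$ and let $Q\ge1$. Let $T_j\in\bI^d(\C^N)$ satisfy $\partial T_j=Q\partial[D]$, $\sup_j\mass T_j<\infty$, and $e(T_j)\to0$. Then $\liminf_j\gamma_{T_j}(U)\ge Q|D|$ for every open neighborhood $U$ of $P_0$.
\end{prop}

When $P_0=\C^k$, Lemma~\ref{lem:weak} shows that the signed sum $\sum_iq_iA_i$ of the slopes is small at most points. The difficulty is to pass from this sum to the individual slopes, since the sheets may be at arbitrarily small distances from one another. We group the atoms into clusters and show that neighboring clusters with nonzero total multiplicity are nearly parallel, at all scales at once.

Fix $\varphi\in C_c^\infty(B_3)$ on $\C^l$ with $0\le\varphi\le1$ and $\varphi=1$ on $\overline{B_2}$. Fix a lattice $\Gamma\subset\C^l$ which meets every closed unit ball. For $r\in2^\Z$ and $b\in r\Gamma$, let $\rho_{b,r}$ and $m_{b,r}$ be the functions of Section~\ref{sec:prelim} for the test function $\varphi((y-b)/r)$.

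\begin{defn}
Let $T$ be a cycle and let $R,\kappa,M,\epsilon>0$. A pair $(x,b)\in\C^k\times r\Gamma$ is an \emph{$(R,\kappa)$--crossing at scale $r$} if there is a $b'\in r\Gamma$ with $6r<|b-b'|\le Rr$ such that, at the point $x$,
$$|\rho_{b,r}|\ge1,\qquad|\rho_{b',r}|\ge1,\qquad|\rho_{b',r}\,m_{b,r}-\rho_{b,r}\,m_{b',r}|>\kappa .$$
We say that $x$ \emph{has a crossing} if this occurs for some $r$ and $b$. We say that $x$ is \emph{$(M,\epsilon)$--good} if it is a Lebesgue point of every $\rho_{b,r}$ and, for all $s>0$,
$$\|T\|(\pi^{-1}B(x,s))\le Ms^d\qquad\text{and}\qquad e_T(\pi^{-1}B(x,s))\le\epsilon s^d .$$
\end{defn}

\begin{prop}\label{prop:packing}
For all $M,R,\kappa,\eta>0$ there is an $\epsilon>0$ such that, for every cycle $T$, the set of $(M,\epsilon)$--good points which have an $(R,\kappa)$--crossing has measure at most
$$\eta\,\big|\{x:T_x\text{ has at least two atoms}\}\big| .$$
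\end{prop}

\begin{lemma}\label{lem:clusters}
For every integer $n_0\ge1$ there are $R$ and $c_0$ with the following property. Suppose that $\bn_T(x)\le n_0$, that $x$ has no $(R,\kappa)$--crossing, and that $q=\sum_iq_i\ne0$. Let $m=\sum_iq_iA_i$. Then there is a set $I$ of atoms such that
$$\sum_{i\in I}q_i=q\qquad\text{and}\qquad|A_i-m/q|\le c_0\kappa\quad\text{for all }i\in I.$$
\end{lemma}

\subsection{Limits of almost complex cycles}
We first show that the functions $m_\varphi$ converge in measure, and not only weakly. The argument follows the pattern of Allard's strong constancy lemma \cite{All}, in the form used in \cite{DDG}.

\begin{lemma}\label{lem:strong}
Let $T_j$ be cycles with locally uniformly bounded mass such that $T_j\to T$ weakly and $e_{T_j}\to0$ on compact sets. For every real $\phi\in C_c^\infty(\C^l)$, we have $\rho^j_\phi\to\rho_\phi$ in $L^1_{\mathrm{loc}}$ and $m^j_\phi\to m_\phi$ locally in measure.
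\end{lemma}
\begin{proof}
By the closure theorem, $T$ is a cycle. The first assertion follows from \eqref{eq:closed} and compactness in $BV$. For the second, let $\beta=\phi\,dy_\alpha$, where $y_\alpha$ is a complex coordinate. In complex coordinates on $\C^k$, write
$$\fm^j(\beta)=\sum_a\big(f^j_a\,dx_a+g^j_a\,d\bar x_a\big).$$
The densities of these measures are the complex linear and antilinear parts of row $\alpha$ of $m^j_\phi$. The measures are locally bounded and converge weakly to the corresponding measures $f_a,g_a$ of $T$. For $v=\partial/\partial\bar x_a$, the form $\beta\wedge\iota_vdx$ has type $(k+1,k-1)$. Hence $g^j_a\to0$ locally in total variation, and $g_a=0$.

Fix $\zeta\in C_c^\infty(\C^k)$. By \eqref{eq:closed},
$$\bar\partial_b(\zeta f^j_a)=\partial_a(\zeta g^j_b)+\nu^j_{ab},$$
where the $\nu^j_{ab}$ are uniformly bounded measures supported in $\supp\zeta$. Denote by a tilde the mollification at a radius $\delta_j\to0$. We choose $\delta_j$ so small that the difference between $\widetilde{\zeta f^j_a}$ and the density of $\zeta f^j_a$ tends to zero in measure. By \eqref{eq:green},
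$$\widetilde{\zeta f^j_a}=4\sum_b\partial_bE*\widetilde{\nu^j_{ab}}+4\sum_b\partial_a\partial_bE*\widetilde{\zeta g^j_b}.$$
The second sum tends to zero as a distribution, and also in measure by the weak type bound. The first sum is precompact in $L^1_{\mathrm{loc}}$, because $\partial_bE\in L^1_{\mathrm{loc}}$. Its distributional limit is $\zeta f_a$, so $\zeta f_a$ is a function and the first sum converges to it in $L^1_{\mathrm{loc}}$. Thus the densities of $\zeta f_a^j$ converge in measure to $\zeta f_a$.
\end{proof}

Next we describe the limits at large scales. We use the theorem of Harvey and Shiffman \cite{HS}, in the form proved by Alexander \cite{Ale}: a closed, locally integer rectifiable current of bidimension $(k,k)$ is a locally finite integer combination of irreducible $k$--dimensional complex analytic sets. For the basic properties of analytic sets, see \cite{Chi}.

\begin{lemma}\label{lem:algebraic}
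Let $T$ be a cycle with $e_T=0$ and $\|T\|(\pi^{-1}B_s)\le Ms^d$ for all $s>0$. Suppose that $\supp T$ has at least two points over $0$. Then $\bn_T$ is essentially bounded, and there are $C,K,\alpha>0$ such that the following holds for all large $L$. There is a set $W_L\subset B_{3L}$ with $|B_{3L}\setminus W_L|\le CL^{d-\alpha}$ such that, for $x\in W_L$, the slice $T_x$ has at least two atoms, and any two distinct atoms satisfy
$$|y_i|\le CL,\qquad|y_i-y_{i'}|\ge L^{-K},\qquad|A_i-A_{i'}|\le L^{-1/3}|y_i-y_{i'}| .$$
\end{lemma}
\begin{proof}
The set $X=\supp T$ is analytic of pure dimension $k$, and $\|T\|\ge\cH^d\rstr X$. By Lelong's inequality, a ball of radius $s$ centered on $X$ has mass at least $cs^d$. The mass bound then shows that $X\cap\pi^{-1}B_s$ is covered by at most $C$ balls of radius $2s$, with $C$ independent of $s$.

So $\pi|_X$ is proper. It is therefore a branched covering of $\C^k$ with finitely many sheets, say $p$, and $\bn_T$ is almost everywhere constant. The covering is an open map, so $p\ge2$. Each connected component of $X\cap\pi^{-1}B_s$ has diameter at most $Cs$ and maps onto $B_s$, so it meets the finite fiber over $0$. Hence $|y|\le C(1+|x|)$ on $X$.

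Choose a basis $\ell_1,\dots,\ell_l$ of linear forms on $\C^l$, each injective on one fixed fiber with $p$ points. By Riemann's extension theorem and Liouville's theorem, the coefficients of the polynomials $\prod_i(t-\ell_\sigma(y_i(x)))$ are polynomials in $x$. So is the product of their discriminants, which up to sign is
$$\Delta(x)=\prod_\sigma\prod_{i\ne i'}\ell_\sigma(y_i-y_{i'}).$$
Moreover $\Delta\not\equiv0$. Let $\nu=\deg\Delta$ and $\Delta_L(x)=L^{-\nu}\Delta(Lx)$. For $L\ge1$ these polynomials have bounded coefficients and the same top degree part. Up to removing a null set, we take
$$W_L=\{x\in B_{3L}:|\Delta_L(x/L)|\ge L^{-1/2}\}.$$
If $\nu=0$, this has full measure for large $L$. Otherwise, choose a complex direction on which the top degree part does not vanish. On each line in this direction, the set $\{|\Delta_L|<L^{-1/2}\}$ lies in $\nu$ discs of radius $CL^{-1/(2\nu)}$ about the roots. Hence $|B_{3L}\setminus W_L|\le CL^{d-1/\nu}$.

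Let $x\in W_L$. Since the $\Delta_L$ are uniformly Lipschitz on $B_4$, the polynomial $\Delta$ has no zero in $B(x,c\sqrt L)$. Each factor $h=\ell_\sigma(y_i-y_{i'})$ thus continues from $x$ to a holomorphic function on this ball with $0<|h|<CL$. As $|\Delta(x)|\ge L^{-1/2}$, we get $|h(x)|\ge L^{-K'}$ for a fixed $K'$. This gives the lower bound on $|y_i-y_{i'}|$. The gradient estimate for the positive harmonic function $\log(CL/|h|)$ gives
$$|dh(x)|\le C\frac{\log L}{\sqrt L}\,|h(x)| .$$
Since $dh(x)=\ell_\sigma\circ(A_i-A_{i'})$ and the $\ell_\sigma$ form a basis, the last inequality of the lemma follows.
\end{proof}

\subsection{Crossings are rare}
Compactness controls the crossings at one scale. To sum over all scales, we compare them with pairs of atoms, each of which is relevant at only a limited number of scales.

Fix $M,R,\kappa$, and let $n_1=4M/|B_1|$, where $B_1\subset\C^k$. Let $X_r(T)\subset\C^N$ be the set of crossings at scale $r$. For an integer $t\ge1$, let $Y_{r,t}(T)$ be the set of pairs $(x,y)$ such that $\bn_T(x)\le n_1$, $y$ is an atom of $T_x$, and some other atom $y'$ satisfies
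$$2^{-t^2}r\le|y-y'|\le2^{t^2}r .$$
For a set $S\subset\C^N$ with countable fibers, put $\langle S\rangle=\int\#(S\cap\pi^{-1}(x))\ud x$. A pair of atoms satisfies the displayed inequalities for at most $2t^2+1$ values $r\in2^\Z$. Therefore
\begin{equation}\label{eq:reservoir}
\sum_{r\in2^\Z}\langle Y_{r,t}(T)\rangle\le(2t^2+1)\,n_1^2\,\big|\{x:T_x\text{ has at least two atoms}\}\big| .
\end{equation}

\begin{lemma}\label{lem:local}
For every integer $t_0\ge1$ there is an $\epsilon>0$ with the following property. If $T$ is a cycle, $x$ is $(M,\epsilon)$--good, and $(x,b)\in X_r(T)$, then there is an integer $t\ge t_0$ such that
\begin{equation}\label{eq:local}
\langle X_r(T)\cap3V\rangle\le t^{-4}\langle Y_{r,t}(T)\cap V\rangle .
\end{equation}
Here $V=B(x,2^tr)\times B(b,4^tr)$, and $3V$ is obtained by tripling both radii.
\end{lemma}
\begin{proof}
Suppose that $T_j$ are counterexamples with $\epsilon_j\to0$. After translating and rescaling, we have $x=0$, $b=0$ and $r=1$; we omit $r$ from $\rho$ and $m$. Pass to a subsequence such that the point $b'$ in the definition of the crossing does not depend on $j$, and such that $T_j$ converges to a cycle $T$. Then $e_T=0$ and $\|T\|(\pi^{-1}B_s)\le Ms^d$ for all $s$.

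Let $\rho^j$ be either $\rho^j_0$ or $\rho^j_{b'}$. By \eqref{eq:closed}, $|d\rho^j|(B_s)\le CMs^d$. Since $0$ is a Lebesgue point, summing the Poincar\'e inequality over dyadic balls shows that the mean of $\rho^j$ on $B_s$ is within $CMs$ of $\rho^j(0)$. But $|\rho^j(0)|\ge1$, so the limit function has nonzero mean on $B_s$ for all small $s$. Thus the fiber of $\supp T$ over $0$ meets both of the disjoint closed balls of radius $3$ about $0$ and $b'$, and Lemma~\ref{lem:algebraic} applies to $T$.

By Lemma~\ref{lem:strong}, we may also assume that $\rho^j_\phi\to\rho_\phi$ almost everywhere for every rational translate and dilate $\phi$ of $\varphi$. Then, for almost every $x$, each atom of $T_x$ is a limit of atoms of $(T_j)_x$.

Let $L=2^t$ be large. The constants below may depend on $T$ and $R$, but not on $t$. For $b_1,b_2\in\Gamma$ with $|b_1-b_2|\le R$, the limit cycle satisfies
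\begin{equation}\label{eq:bilinear}
\rho_{b_2}m_{b_1}-\rho_{b_1}m_{b_2}=\sum_{i,i'}q_iq_{i'}\varphi(y_i-b_1)\varphi(y_{i'}-b_2)(A_i-A_{i'}).
\end{equation}
Only pairs with $|y_i-y_{i'}|\le R+6$ contribute. So on $W_L$ the norm of \eqref{eq:bilinear} is at most $CL^{-1/3}<\kappa$. For almost every $x$, it is nonzero for at most $C$ pairs $(b_1,b_2)$. Only finitely many pairs are relevant to $3V$, so Lemma~\ref{lem:strong} gives
$$\limsup_j\,\langle X_1(T_j)\cap3V\rangle\le C|B_{3L}\setminus W_L|\le CL^{d-\alpha}.$$

On the other hand, for large $t$ and $x\in W_L$, the slice $T_x$ has two atoms in $B_{L^2}$ whose distance lies strictly between $2^{-t^2}$ and $2^{t^2}$. For almost every such $x$, the same is true of $(T_j)_x$ when $j$ is large. By \eqref{eq:area}, we have $\bn_{T_j}>n_1$ on at most a quarter of $B_L$. Hence, by Fatou's lemma,
$$\liminf_j\,\langle Y_{1,t}(T_j)\cap V\rangle\ge\tfrac34|B_L|-CL^{d-\alpha}\ge\tfrac12|B_L| .$$
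Since $t^42^{-\alpha t}\to0$, we can fix $t\ge t_0$ such that \eqref{eq:local} holds for all large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Choose $t_0$ such that $n_1^2\sum_{t\ge t_0}t^{-4}(2t^2+1)\le\eta$, and take $\epsilon$ from Lemma~\ref{lem:local}. Fix $r$ and $t\ge t_0$, and consider the crossings at scale $r$ for which \eqref{eq:local} holds with this $t$. Their boxes $V$ are translates of one another. Choose a maximal disjoint family of them. The tripled boxes of this family cover all of the crossings under consideration, so the projection of these crossings to $\C^k$ has outer measure at most
$$\sum_V\langle X_r(T)\cap3V\rangle\le t^{-4}\langle Y_{r,t}(T)\rangle .$$
Every crossing over a good point is counted for some $r$ and $t$. Now sum over $r$ and $t$, and use \eqref{eq:reservoir}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clusters}}
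For a set $S$ of atoms, let $q(S)=\sum_Sq_i$ and $m(S)=\sum_Sq_iA_i$. Call a nonempty $S$ a \emph{cluster} if every other atom is at distance greater than $16\diam S$ from $S$. Single atoms are clusters, and so is the set of all atoms. We prove by induction on $\#S$ that, for each cluster $S$, there are a linear map $A$ and a set $I\subset S$ such that
\begin{equation}\label{eq:induction}
q(I)=q(S),\qquad|m(S)-q(S)A|\le c\kappa,\qquad|A_i-A|\le c\kappa\ \text{ for }i\in I.
\end{equation}
Here $c$ depends only on $\#S$ and $n_0$. Applied to the set of all atoms, this gives the lemma with $c_0=2c$. The claim is clear when $\#S=1$.

Let $\#S\ge2$, and let $r_0\in2^\Z$ be the largest number with $16r_0<\diam S$. The intervals $(r,16r]$ with $r=16^{-h}r_0$, $0\le h\le n_0^2$, are disjoint. So one of them contains no distance between two atoms of $S$. For this $r$, the relation $|y-y'|\le r$ is an equivalence relation on $S$, with classes $S_1,\dots,S_p$ and $p\ge2$. Each class has diameter at most $r$ and is at distance greater than $16r$ from every other atom. In particular it is a cluster.

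Choose $b_h\in r\Gamma$ within distance $r$ of an atom of $S_h$. Then $\rho_{b_h,r}(x)=q(S_h)$ and $m_{b_h,r}(x)=m(S_h)$. If we take $R=32\cdot16^{n_0^2}+2$, then $6r<|b_h-b_{h'}|\le Rr$ for $h\ne h'$. Call $S_h$ \emph{charged} if $q(S_h)\ne0$. Since $x$ has no crossing and the $q(S_h)$ are integers, any two charged classes satisfy
$$\Big|\frac{m(S_h)}{q(S_h)}-\frac{m(S_{h'})}{q(S_{h'})}\Big|\le\kappa .$$
Let $A$ be one of these quotients, or $0$ if no class is charged. Let $I$ be the union of the sets given by \eqref{eq:induction} for the charged classes. Then $q(I)=q(S)$, and $|A_i-A|\le(2c+1)\kappa$ for $i\in I$. A charged class satisfies $|m(S_h)-q(S_h)A|\le n_0\kappa$. Any other class satisfies $|m(S_h)|\le c\kappa$ by \eqref{eq:induction}. Summing over the classes completes the induction. \qed

\subsection{Proof of Proposition~\ref{prop:core}}
After a unitary transformation, a translation, and possibly a change of sign, we have $D\subset P_0=\C^k\times\{0\}$ with its standard orientation. Let $Z_j=T_j-Q[D]$ and $T_j'=Z_j+Q[P_0]$. These are cycles, $Z_j$ has compact support, and $T'_j$ agrees with $T_j$ over $D$. Since $\pi_\sharp Z_j=0$, almost every slice of $T_j'$ has $\sum_iq_i=Q$.

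Let $m^j=\sum_iq_iA_i$; this is the same function for $Z_j$ and for $T_j'$. By \eqref{eq:closed}, it is the density of the derivative of the compactly supported $BV$ map $u_j=\sum_iq_iy_i$. As in Lemma~\ref{lem:strong}, the total variation of $\bar\partial u_j$ is at most $Ce(T_j)$. By Lemma~\ref{lem:weak}, $m^j\to0$ in measure.

Let $\delta>0$ and $C_0=\sup_j\mass T_j$. We choose constants in the following order.
\begin{enumerate}
\item Choose $n_0\ge C_0/\delta$, so that $|\{\bn_{T_j}>n_0\}|\le\delta$. Take $R$ and $c_0$ from Lemma~\ref{lem:clusters}.
\item Choose $\kappa$ so that the positively oriented graph of any $A$ with $|A|\le(c_0+1)\kappa$ lies in $U$.
\item By the maximal inequality, choose $M$ so that, for each $j$, the mass bound in the definition of a good point of $T_j'$ fails on a set of measure at most $\delta$.
\item Take $\epsilon$ from Proposition~\ref{prop:packing} with $\eta=\delta/C_0$.
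\end{enumerate}
A slice of $T_j'$ can have two atoms only where $\bn_{T_j}\ge1$, which is a set of measure at most $C_0$. So the good points which have a crossing have measure at most $\delta$. For large $j$, the maximal inequality shows that the bound on $e_{T_j'}$ fails on a set of measure at most $\delta$. Also $|\{|m^j|>\kappa\}|\le\delta$ for large $j$.

Hence, for all $x\in D$ outside a set of measure $5\delta$, Lemma~\ref{lem:clusters} gives a set of atoms with $\sum q_i=Q$ and $|A_i|\le(c_0+1)\kappa$. Those with $q_i>0$ have tangent planes in $U$ and total multiplicity at least $Q$. By \eqref{eq:area}, $\gamma_{T_j}(U)\ge Q(|D|-5\delta)$. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:images}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce to Proposition~\ref{prop:core} by a standard blowup. Pass to a subsequence that realizes the lower limit and along which, locally weakly as measures,
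$$\|T_j\|+\|\partial T_j\|\to\sigma\qquad\text{and}\qquad\Psi(\vec T_j)\|T_j\|\to\tau .$$
Let $f$ be the derivative of $\tau$ with respect to $\|T\|$. It suffices to show that $f\ge\Psi(\vec T)$ almost everywhere.

At $\|T\|$--almost every $z$, the plane $P=\vec T(z)$ lies in $\cC$, the blowups of $T$ converge to $Q[P]$ for an integer $Q\ge1$, and
$$\sigma(B(z,r))=O(r^d),\qquad r^{-d}\tau\big(\overline{B(z,r)}\big)\to f(z)Q|D|\qquad\text{as }r\to0,$$
where $D=P\cap B_1$. A diagonal argument gives rescalings $S_i$ of currents $T_{j_i}$ about $z$ such that $S_i\to Q[P]$ in $B_3$, the masses of $S_i$ and $\partial S_i$ in $B_3$ are bounded, $e(S_i)\to0$, and
$$\limsup_iF_\Psi(S_i\rstr B_1)\le f(z)Q|D| .$$
By \cite[Theorem 31.2]{Sim}, we can write $S_i-Q[P]=\partial R_i+Y_i$ in $B_2$, where $R_i$ and $Y_i$ are integer rectifiable and their masses in $B_2$ tend to zero. Choose $s_i<1$ with $s_i\to1$ such that the slices of $R_i$ by $\partial B_{s_i}$ are integral and have mass tending to zero. Then
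$$S_i'=Q[D]+\partial(R_i\rstr B_{s_i})$$
is an integral current with boundary $Q\partial[D]$, and $\mass(S_i'-S_i\rstr B_{s_i})\to0$. Proposition~\ref{prop:core} gives $\liminf_iF_\Psi(S_i')\ge\Psi(P)Q|D|$. Hence $f(z)\ge\Psi(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:images}]
If $Q^{-1}\gamma_{T_j}\to\mu$, then the masses are bounded and $e(T_j)\to0$. Proposition~\ref{prop:core} gives $\mu(\{P_0\})\ge1$.

Conversely, if $\mu\ge\delta_{P_0}$, then $\mu-\delta_{P_0}$ is a positive measure with barycenter zero. By Theorem~\ref{thm:real}, it is the limit of $\gamma_{\Sigma_j}$ for real polyhedral cycles $\Sigma_j$. Rational cycles are dense among the real cycles of a finite complex, so we may assume that $n_j\Sigma_j$ is integral for some integer $n_j\ge1$. Dilate $n_j\Sigma_j$ by the factor $(Q/n_j)^{1/d}$, translate it away from $D$, and add $Q[D]$. The result has Gaussian image $Q(\gamma_{\Sigma_j}+\delta_{P_0})$.
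\end{proof}

\section{Elliptic integrands which are far from polyconvex}\label{sec:elliptic}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Extend $\psi$ to a positive continuous integrand $\Psi_0$, even if $\psi$ is even. Let $\Psi_j=\Psi_0+j\dist(\cdot,\cC)$. The envelopes $\widehat\Psi_j$ increase with $j$ and are at most $\psi$ on $\cC$.

Fix $P\in\cC$ and a unit cube $D\subset P$. Choose integral fillings $T_j$ of $\partial[D]$ with $F_{\Psi_j}(T_j)\le\widehat\Psi_j(P)+1/j$. These have bounded mass and $e(T_j)\to0$. By Proposition~\ref{prop:core},
$$\lim_j\widehat\Psi_j(P)\ge\liminf_jF_{\Psi_0}(T_j)\ge\psi(P).$$
By Dini's theorem, $\widehat\Psi_j\to\psi$ uniformly on $\cC$. The last part of Lemma~\ref{lem:envelope} completes the proof.
\end{proof}

For Theorem~\ref{thm:gap} we need a quantitative estimate which does not assume a mass bound. We obtain it by using planes with integer slopes, so that signed sums of slopes are again integers. Let $2\le d\le n-2$, and let $e_1,\dots,e_n$ be the standard basis. For $a\in\R$, put
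$$\xi_a=(e_1+ae_{d+1})\wedge(e_2+ae_{d+2})\wedge e_3\wedge\dots\wedge e_d,\qquad P_a=\frac{\xi_a}{1+a^2},$$
and let $\cK=\{\pm P_{-1},\pm P_0,\pm P_1\}$.

\begin{prop}\label{prop:arith}
There is a $c=c(d,n)>0$ such that, if $a\in[0,1]$, $D\subset P_a$ is a unit cube, $Q\ge1$, and $T\in\bI^d(\R^n)$ has $\partial T=Q\partial[D]$, then
$$\int\dist(P,\cK)\ud\gamma_T(P)\ge c\dist(Qa,\Z).$$
\end{prop}
\begin{proof}
Denote the left side by $\delta$, and let $t=\dist(Qa,\Z)$; we may assume $t>0$. Put $z=x_1+ix_2$ and $w=y_1+iy_2$. Let $u=\rho_w$ be the compactly supported $BV$ function associated with the cycle $T-Q[D]$.

For every real $a'$ we have $w=a'z$ on $P_{a'}$, so the form $dw\wedge\iota_{\partial/\partial\bar z}dx$ vanishes on $P_{a'}$. In particular it vanishes on $\cK$ and on $D$. By \eqref{eq:closed}, the total variation of $\partial u/\partial\bar z$ is at most $C\delta$.

On $\pi(D)$, the density of $\partial u/\partial z$ is $g-Qa$. Here $g=\sum_iq_i\alpha(A_i)$, the sum is over the atoms of $T_x$, and $\alpha(A)=dw(A\,\partial/\partial z)$. If $P$ is the graph of $A$, with either orientation, then
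$$|J(P)|\dist(\alpha(A),\Z)\le C\dist(P,\cK).$$
Indeed, near $\cK$ the function $\alpha$ is smooth in $P$ and takes integer values on $\cK$, while everywhere $|J(P)\alpha(A)|\le C$. By \eqref{eq:area}, $\int\dist(g,\Z)\ud x\le C\delta$.

At each point of $\pi(D)$, either $|g-Qa|\ge t/2$ or $\dist(g,\Z)\ge t/2$. By Lemma~\ref{lem:weak} and Chebyshev's inequality, $\frac12\le|\pi(D)|\le C\delta/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $D\subset P_{1/2}$ be a unit cube and let $\Psi_0=1+\frac\lambda4\dist(\cdot,\cK)$. Then $1\le\widehat\Psi_0\le1+\lambda/2$, and $\widehat\Psi_0=1$ on $\cK$. Proposition~\ref{prop:arith} gives $\widehat\Psi_0(P_{1/2})\ge2c\lambda$ for some $c=c(d,n)>0$. By Lemma~\ref{lem:envelope}, there is a smooth, even, uniformly elliptic $\Psi$ with $1\le\Psi\le\lambda$, with $\Psi\le2$ on $\cK$, and with $\Psi(P_{1/2})\ge c\lambda$.

Since $\xi_a$ is quadratic in $a$, we have $\xi_{1/2}=\frac38\xi_1+\frac34\xi_0-\frac18\xi_{-1}$. That is,
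$$P_{1/2}=\tfrac35P_1+\tfrac35P_0+\tfrac15(-P_{-1}).$$
Theorem~\ref{thm:real} now gives $\FE_\Psi(\partial[D];\R)\le\frac75\cdot2<3$.
\end{proof}

\section{Constructing fillings for perturbed complex lines}\label{sec:flex}
The lower bounds above rest on the fact that a signed sum of holomorphic functions is holomorphic. The equation $\bar\partial u=\epsilon G(\partial u)$ has no such additivity. We exploit this by building a cycle from perturbations of the graphs of $f_1+f_2$, $f_1$, $f_2$ and $0$, where
$$f_1=\frac1{z^2-1},\qquad f_2=\frac{-1}{z^2+1},\qquad f_3=f_1+f_2=\frac2{z^4-1}.$$
Each $G\circ f_j'$ is smooth and compactly supported away from the poles. For $\theta\in\{1,2\}$, let
$$\mu_\theta(G)=\int_\C\big(G(\theta f_3')-G(\theta f_1')-G(\theta f_2')\big).$$
We call $G$ \emph{generic} if the complex numbers $\mu_1(G)$ and $\mu_2(G)$ are linearly independent over $\R$.

This condition is open and dense. To see this, note that $\mu_1$ is a real signed Radon measure on $\C\setminus\{0\}$, whose density is locally bounded away from the finitely many critical values of the $f_j'$. The nonzero finite critical values of $f_1'$ have modulus $9/(8\sqrt3)<1$, and those of $f_3'$ have modulus $\frac{25}8(\frac35)^{3/4}>2$. So the density is unbounded below near the former. The set of points near which it is unbounded is therefore finite and nonempty, and the corresponding set for $\mu_2$ is its dilate by $2$. Thus $\mu_1$ and $\mu_2$ are linearly independent, and $G\mapsto(\mu_1(G),\mu_2(G))$ maps onto $\C^2$.

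We will deduce Theorem~\ref{thm:flex} from the following proposition.

\begin{prop}\label{prop:vanish}
If $G$ is generic and $\epsilon>0$ is sufficiently small, then every even elliptic integrand $\Psi\ge0$ that vanishes on $\cK_\epsilon$ is identically zero.
\end{prop}

Let $P_{a,s}$ be the graph of $z\mapsto az+s\bar z$, oriented so that $J>0$. Let $\Omega=\frac i2dz\wedge dw$. Then $\Omega(P_{a,s})=sJ(P_{a,s})$. As a function on $\OGr(2,4)$, $\Omega$ has zero set $\cC$, and $0$ is a regular value. Choose $\chi\in C_c^\infty(\C)$ equal to $1$ near $0$. Define a smooth function $H$ on $\OGr(2,4)$ by
$$H(\pm P_{a,s})=\pm J(P_{a,s})G(a)\chi(s),\qquad H=0\ \text{ where }J=0 .$$
Let $h_\epsilon=|\Omega-\epsilon H|$. For small $\epsilon$, this even integrand has zero set $\cK_\epsilon$, and by the implicit function theorem,
\begin{equation}\label{eq:dist}
\dist(\cdot,\cK_\epsilon)\le Ch_\epsilon
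\end{equation}
with $C$ independent of $\epsilon$. The graph $\Lambda_u$ of a function $u$ has energy
\begin{equation}\label{eq:graph}
F_{h_\epsilon}([\Lambda_u])=\int\big|\bar\partial u-\epsilon G(\partial u)\chi(\bar\partial u)\big| .
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $s=-\sigma\mu_\theta(G)$, where $\sigma>0$ and $\theta\in\{1,2\}$. For all but finitely many $a\in\C$, there are flat discs $D_\epsilon$ parallel to $P_{a,s}$ such that
$$\FE_{h_\epsilon}(\partial[D_\epsilon];\Z)/|D_\epsilon|\to0\qquad\text{as }\epsilon\to0 .$$
\end{lemma}
\begin{proof}
We write $f_j$ in place of $\theta f_j$. For all but finitely many $a$, there is a $z_0\in\C$ with $f_3'(z_0)=a$. Let $c_j=\frac1\pi\int G(f_j')$, and let $v_j=\frac1{\pi z}*G(f_j')$. Then $v_j$ is smooth with bounded derivative, $\bar\partial v_j=G(f_j')$, and $v_j=c_j/z+O(|z|^{-2})$ at infinity.

Define $r>0$ by $r^2=\epsilon/(\pi\sigma)$, so that
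\begin{equation}\label{eq:balance}
\epsilon(c_3-c_1-c_2)+sr^2=0 .
\end{equation}
Let $g$ be the Lipschitz function equal to $s\,\overline{(z-z_0)}$ on $B(z_0,r)$ and to $sr^2/(z-z_0)$ outside. Choose poles $p_1$ of $f_1$ and $p_2$ of $f_2$, and set
\begin{align*}
u_j&=f_j+\epsilon v_j-\frac{\epsilon c_j}{z-p_j}\qquad(j=1,2),\\
u_3&=f_3+\epsilon v_3-\frac{\epsilon c_1}{z-p_1}-\frac{\epsilon c_2}{z-p_2}+g .
\end{align*}
For $j=1,2$, the difference $u_3-u_j$ is bounded near each pole of $f_j$. By \eqref{eq:balance}, all three functions are $O(|z|^{-2})$ at infinity.

We estimate \eqref{eq:graph} away from the poles, omitting $B(z_0,r)$ when $j=3$. There $\bar\partial u_j=\epsilon G(f_j')$, so for small $\epsilon$ the integrand is $\epsilon|G(f_j')-G(\partial u_j)|$. Near the poles both slopes are large, and near infinity both are small. Hence the integrand vanishes outside a compact set which avoids the poles of $f_j$ and does not depend on $\epsilon$. On that set it is at most $C\epsilon^2$ for $j=1,2$, and at most $C\epsilon(\epsilon+r^2|z-z_0|^{-2})$ for $j=3$. The total is $O(r^4\log\frac1r)$.

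On $B(z_0,2r)$, the derivative of $u_3-g$ is within $O(r)$ of multiplication by $a$. Using a cutoff function, we modify $u_3$ in $B(z_0,2r)$ so that $u_3-g$ is affine with slope $a$ on $B(z_0,r)$. This changes the derivative by $O(r)$, so it changes the energy by $O(r^3)$. The graph of $u_3$ over $B(z_0,r)$ is now a flat disc $D_\epsilon$ parallel to $P_{a,s}$, and $|D_\epsilon|\ge\pi r^2$.

It remains to close up the graphs. For small $t>0$, restrict each of $u_1$, $u_2$, $u_3$ and $u_0=0$ to $B_{1/t}$, with the discs of radius $t$ about its own poles removed. The boundary of
$$[\Lambda_{u_3}]-[\Lambda_{u_1}]-[\Lambda_{u_2}]+[\Lambda_{u_0}]$$
consists of pairs of oppositely oriented curves lying over the same circle. Join each pair by the annulus of vertical segments between them. This gives an integral cycle $Z$. On the annuli $J=0$, so $h_\epsilon=|\Omega|$. The energy of an annulus is then at most the length of its circle times the length of its longest segment. This is $O(t)$, both at the poles and at infinity.

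The current $[D_\epsilon]-Z$ has boundary $\partial[D_\epsilon]$, and its energy is at most the total energy of the pieces of $Z$ other than $D_\epsilon$. Letting $t\to0$, we get $\FE_{h_\epsilon}(\partial[D_\epsilon];\Z)=O(r^3)$.
\end{proof}

We will also use that an even elliptic integrand, extended homogeneously to simple $2$--vectors, is a seminorm in each factor of $v\wedge v'$. Indeed, compare the parallelogram spanned by $tv$ and $v'+v''$ with the remaining faces of a triangular prism, and let $t\to\infty$. This gives
$$\Psi(v\wedge(v'+v''))\le\Psi(v\wedge v')+\Psi(v\wedge v'').$$
In particular, $\Psi$ is Lipschitz on $\OGr(2,4)$ with constant at most $C\max\Psi$.

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Suppose that, along a sequence $\epsilon\to0$, there are even elliptic integrands $\Psi_\epsilon\ge0$ which vanish on $\cK_\epsilon$ and have maximum $1$. They are uniformly Lipschitz, so a subsequence converges uniformly to an even elliptic $\Psi$ with maximum $1$. By \eqref{eq:dist}, $\Psi_\epsilon\le Ch_\epsilon$. For $a$ and $s$ as in Lemma~\ref{lem:gadget}, ellipticity gives
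$$\Psi_\epsilon(P_{a,s})\le C\FE_{h_\epsilon}(\partial[D_\epsilon];\Z)/|D_\epsilon|\to0 .$$
By continuity, $\Psi(P_{a,s})=0$ for all $a$ when $s$ is a negative multiple of $\mu_1(G)$ or of $\mu_2(G)$.

Let $S$ be the set of $s\in\C$ such that $\Psi(P_{a,s})=0$ for all $a$. For $s'\ne0$, the map $z\mapsto s'(z+\bar z)$ has real rank one. So, for $t\in\R$, the plane $P_{a+ts',s+ts'}$ is a positive multiple of $v\wedge(v'+tv'')$ for fixed vectors $v,v',v''$. By the seminorm property, if $\Psi$ vanishes on two of these planes, then it vanishes on all of them. Hence $S$ contains the real line through any two of its points. Since $S$ contains two linearly independent rays, $S=\C$. The planes $\pm P_{a,s}$ are dense, so $\Psi=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Take $G$ and $\epsilon$ as in Proposition~\ref{prop:vanish}, and let $\Psi_j=j^{-1}+\dist(\cdot,\cK_\epsilon)$. Suppose that $j\max\widehat\Psi_j$ is unbounded. The integrands $\widehat\Psi_j/\max\widehat\Psi_j$ are uniformly Lipschitz, so a subsequence converges uniformly to an even elliptic integrand which has maximum $1$ and vanishes on $\cK_\epsilon$. This contradicts Proposition~\ref{prop:vanish}.

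Hence there is a $C$ such that $\widehat\Psi_j<C/j$ for all $j$. By the definition of the envelope, every flat disc $D$ admits $T_j\in\bI^2(\R^4)$ with $\partial T_j=\partial[D]$ and
$$\mass T_j+j\int\dist(P,\cK_\epsilon)\ud\gamma_{T_j}(P)\le C|D| ,$$
which proves the theorem.
\end{proof}

\end{document}
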